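\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\AAA}{\mathfrak{A}}
\newcommand{\BBB}{\mathfrak{B}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cp}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\co}{co}

\begin{document}

\title[Kadison's transitivity theorem for compact tripotents]{Kadison's transitivity theorem for compact tripotents, with optimal exponents and a Russo--Dye theorem for faces}
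\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Peralta and \v{S}varc proved that every minimal tripotent $e$ in the bidual of a unital JB$^*$-algebra $\AAA$ satisfies $e\leq \exp(ih)$ for some self-adjoint $h\in\AAA$. We prove this for every compact tripotent whose spectrum does not contain the whole unit circle, and we show that all compact tripotents in the atomic part of $\AAA^{**}$, of finite or infinite rank, have this property. For the latter tripotents the infimum of the norms of the admissible exponents $h$ is exactly
$\arccos \min\{\re\varphi(\one): \varphi\in\AAA^*,\ \|\varphi\|=\varphi(e)=1\}$.
It is attained if $e$ has finite rank, but not in general. Moreover, the face of the closed unit ball determined by $e$ is the closed convex hull of the exponentials $\exp(ih)$ that it contains. These results are derived from a theorem, with an exact distance formula, which holds in every JB$^*$-triple whose closed unit ball has an extreme point.
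\end{abstract}

\maketitle

\section{Introduction}

An irreducible C$^*$-algebra of operators can reproduce the action of any bounded operator on a finite dimensional subspace. This is the \emph{transitivity theorem} of R.V. Kadison \cite{Kad57}. In its unitary form, due to J.G. Glimm and Kadison \cite{GK60}, an isometry defined on such a subspace is the restriction of $\exp(ih)$ for a self-adjoint element $h$ of the algebra. Jordan versions of the first statement were found by J. Hamhalter for JB-algebras \cite{Ham99}, and by L.J. Bunce, F.J. Fern\'andez-Polo, J. Mart\'{\i}nez Moreno and A.M. Peralta for JB$^*$-triples \cite{BFMP}.\smallskip

The unitary form was carried over to the Jordan setting, in rank one, by A.M. Peralta and R. \v{S}varc. Their main theorem says that if $e$ is a \emph{minimal} tripotent in the bidual of a unital JB$^*$-algebra $\AAA$, then $e\leq\exp(ih)$ for some $h\in\AAA_{sa}$ \cite[Theorem 5.4]{PS}. They deduced that each maximal proper face of the closed unit ball is the closed convex hull of its intersection with the principal component $\mathcal{U}^0(\AAA)$ of the set of unitaries \cite[Theorem 5.5]{PS}, and that $\AAA$ has the Mazur--Ulam property, thereby extending work of M. Mori and N. Ozawa on C$^*$-algebras \cite{MO}. A recent preprint \cite{OAI} gives the Mazur--Ulam property for all Banach spaces. Our subject is the domination theorem itself, about which three questions arise. Which other tripotents are dominated by exponentials? How small can $h$ be? What remains true in a JB$^*$-triple, where there may be no unitaries?\smallskip

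The natural class to consider is that of \emph{compact} tripotents, which parametrize the closed faces of the unit ball. For $C(K)$ they are the continuous unimodular functions on closed subsets of $K$, so there are topological obstructions to domination. We show that these can only occur if the spectrum $\sigma(e)$ contains the unit circle $\TT$. If $e\in\AAA^{**}$ is compact and $\TT\not\subseteq\sigma(e)$, then $e\leq\exp(ih)$ for some $h\in\AAA_{sa}$, and the face $F_e$ determined by $e$ is the closed convex hull of such exponentials (Theorem~\ref{t exponentials}). We also prove that $\sigma(e)\cap\TT$ is countable whenever $e$ is compact and lies in the atomic part of $\AAA^{**}$ (Theorem~\ref{t countable}). This leads to our main result (Theorem~\ref{t main}): \emph{every non-zero atomic compact tripotent $e$, whatever its rank, is dominated by an exponential, and}
$$\inf\{\|h\| : h\in\AAA_{sa},\ e\leq \exp(ih)\}=\arccos\min\{\re\varphi(\one):\varphi\in\AAA^*,\ \|\varphi\|=\varphi(e)=1\}.$$
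Tripotents of finite rank are atomic and compact, and for them the infimum is a minimum. For instance, if $e$ is minimal, then $e^2=\mu e$ for a scalar $\mu$, and the least possible norm of $h$ in the theorem of Peralta and \v{S}varc is $\arccos\re\mu$.\smallskip

Most of the work is done in an arbitrary JB$^*$-triple $E$, with an extreme point $w$ of the closed unit ball in place of the unit. Every atomic compact tripotent in $E^{**}$ turns out to be dominated by an extreme point in the connected component of $w$, and we compute the exact distance from $w$ to the set of these extreme points (Theorem~\ref{t triples} and Corollary~\ref{c atomic triples}). For an arbitrary tripotent in $E^{**}$ we obtain a necessary and sufficient condition (Corollary~\ref{c arbitrary}). The last section shows that neither compactness nor atomicity can be omitted from the main result, that the spectral condition is necessary if $\AAA$ is generated by $\one$ and an element of $F_e$, and that the infimum above need not be attained in infinite rank. When $\TT\subseteq\sigma(e)$ we characterize domination by an element of $\mathcal U^0(\AAA)$, but not domination by a single exponential.\smallskip

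Let us comment on related work and on the origin of the methods. For C$^*$-algebras, the extension of spectral partial isometries to unitaries and to extreme points was studied by G.K. Pedersen, M. R{\o}rdam and L.G. Brown \cite{Ped87,Ror88,BP95}, and Corollary~\ref{c arbitrary} is close to their results in that setting. Atomic closed projections of infinite rank are investigated in \cite{Brown}, and a different kind of infinite transitivity, for massive C$^*$-algebras, in \cite{Gould}. The Russo--Dye theorem with exponentials, for the whole ball of a C$^*$-algebra, is due to T.W. Palmer \cite{Pal68}.\smallskip

The proof in \cite{PS} takes place in a subalgebra of $\AAA^{**}$ of dimension at most three. We work instead in $E$ itself, by means of the realization of its open unit ball as a Siegel domain, due to W. Kaup and H. Upmeier \cite{KU77}. Writing an element as an average of boundary values of a holomorphic map is the idea of L.A. Harris's proof of the Russo--Dye theorem \cite{Har72} (see \cite{MM21} for JB$^*$-triples). To control the norm we put the pole of the Cayley transform at an endpoint of the prescribed spectral arc, in the spirit of M.G. Krein's extension theory \cite{Kre47}. The countability theorem uses a classical tree construction from the theory of the Radon--Nikod\'ym property (cf. \cite{Bou83}). The lifting argument of \cite{PS} is used once, to prove that the infimum is attained in finite rank.

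\subsection{Background on JB$^*$-triples, compact tripotents and faces}\ \smallskip

We follow the notation of \cite{PS}, and refer to that paper and to \cite{Up85} for the basic theory. The closed unit ball and the unit sphere of a Banach space $X$ are $\B_X$ and $S_X$. For $x\in S_X$ we put $\{x\}'=\{\varphi\in\B_{X^*}:\varphi(x)=1\}$. We shall use the classical formula
\begin{equation}\label{eq derivative}
\lim_{s\downarrow 0}\frac{\|x+sv\|-1}{s}=\max\{\re\varphi(v):\varphi\in\{x\}'\}\qquad (v\in X).
\end{equation}

Let $e$ be a non-zero tripotent in a JB$^*$-triple $E$. Its Peirce spaces and its (contractive) Peirce projections are denoted by $E_j(e)$ and $P_j(e)$, $j=0,1,2$. The space $E_2(e)$ is a JB$^*$-algebra with unit $e$, product $\{a,e,b\}$ and involution $a^{*_e}=\{e,a,e\}$. In this algebra we write $\re_e a=\frac12(a+a^{*_e})$, and $a>0$ means that $a$ is positive and invertible. For $q\in E_1(e)$ the element $\{q,q,e\}$ is positive in $E_2(e)$, and it vanishes only if $q=0$ \cite[Lemma 1.5]{FR85}. If $\varphi\in E^*$ and $\|\varphi\|=\varphi(e)=1$, then $\varphi=\varphi P_2(e)$ \cite[Proposition 1]{FR85}.\smallskip

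A tripotent $w$ is \emph{complete} if $E_0(w)=\{0\}$. Complete tripotents, extreme points of $\B_E$ and complex extreme points of $\B_E$ are the same objects \cite[Proposition 3.5]{KU77}. We denote by $\Cp(w)$ the connected component of $w$ in the set of complete tripotents, for the norm topology. The unitaries of a unital JB$^*$-algebra $\AAA$ are the complete tripotents $u$ with $P_1(u)=0$. Since $u\mapsto P_1(u)$ is a norm continuous map whose values are projections, $\Cp(\one)=\mathcal{U}^0(\AAA)$.\smallskip

To a non-zero tripotent $e\in E^{**}$ we attach the sets
$$\{e\}_{\prime}=\{\varphi\in\B_{E^*}:\varphi(e)=1\},\qquad F_e=\{x\in S_E:\{e\}_{\prime}\subseteq\{x\}'\}.$$
The first one identifies with the normal state space of $E_2^{**}(e)$. The second one is a possibly empty closed face of $\B_E$, and $F_e=E\cap(e+\B_{E_0^{**}(e)})$ \cite{ER88}. In particular, a tripotent $u\in E$ satisfies $e\leq u$ if and only if $u\in F_e$. By \cite[Theorem 4.2]{ER96}, $e$ is \emph{compact} if and only if $\{e\}_{\prime}$ is weak$^*$ semi-exposed, that is,
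\begin{equation}\label{eq compact}
F_e\neq\emptyset\quad\hbox{and}\quad\{e\}_{\prime}=\bigcap_{x\in F_e}\{x\}'.
\end{equation}
An example is the support tripotent $u(x)$ of an element $x\in S_E$, the weak$^*$ limit of its odd powers. The sets $F_e$, with $e$ non-zero and compact, are exactly the non-empty proper norm closed faces of $\B_E$ \cite{EFHP}.\smallskip

The \emph{socle} of $E^{**}$ is the linear span of its minimal tripotents. Its weak$^*$ closure, the \emph{atomic part} of $E^{**}$, is a direct summand isomorphic to an $\ell_\infty$-sum of Cartan factors \cite{FR85,FR86}. The predual of the atomic part has the Radon--Nikod\'ym property \cite{BG86,CI87}. We call a tripotent \emph{atomic} if it belongs to the atomic part. A tripotent has \emph{finite rank} if it is a finite sum of mutually orthogonal minimal tripotents; every such tripotent is compact \cite[Theorem 3.4]{BFMP}.

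\section{The angle and the peripheral spectrum of a compact tripotent}

In this section we introduce the two invariants on which our results depend. Let $w$ be a norm-one element of a JB$^*$-triple $E$, and let $e\in E^{**}$ be a non-zero compact tripotent. By \eqref{eq compact} the set $\{e\}_{\prime}$ is weak$^*$ compact, so
$$V(e,w)=\{\varphi(w):\varphi\in\{e\}_{\prime}\}$$
is a compact subset of the closed unit disc. We define
$$\theta(e,w)=\arccos\big(\min\re V(e,w)\big)\in[0,\pi],\qquad \Sigma(e,w)=\{\lambda\in\TT:\overline{\lambda}\in V(e,w)\}.$$
As $\{e\}_{\prime}$ is the normal state space of $E_2^{**}(e)$,
\begin{equation}\label{eq angle spectral}
\cos\theta(e,w)\hbox{ is the least spectral value of }\re_e P_2(e)(w)\hbox{ in }E_2^{**}(e).
\end{equation}
In a unital JB$^*$-algebra $\AAA$ we abbreviate $\theta(e)=\theta(e,\one)$, and $\sigma(e)$ stands for the Jordan spectrum of $e$ in $\AAA^{**}$. We begin with a standard observation.

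\begin{lemma}\label{l multiplicative}
Let $\varphi$ be a state of a unital JB$^*$-algebra $\AAA$, let $c\in\B_{\AAA}$, and suppose that $\mu=\varphi(c)\in\TT$. Then $\mu\in\sigma(c)$, and $\varphi$ is a Jordan $^*$-homomorphism on the JB$^*$-subalgebra generated by $\one$ and $c$.
\end{lemma}

\begin{proof}
The set $L=\{a\in\AAA:\varphi(a\circ a^*)=0\}$ equals $\AAA\cap\AAA_0^{**}(p)$, where $p$ is the support projection of $\varphi$, and so it is a JB$^*$-subalgebra. By the Cauchy--Schwarz inequality $\varphi$ vanishes on $L\circ\AAA$. Hence $L$ contains no invertible element, and $\varphi$ is multiplicative on $\CC\one+L$. Finally $c-\mu\one\in L$, since $\varphi((c-\mu\one)\circ(c-\mu\one)^*)=\varphi(c\circ c^*)-1\leq0$.
\end{proof}

\begin{lemma}\label{l peripheral}
Let $e$ be a non-zero compact tripotent in the bidual of a unital JB$^*$-algebra $\AAA$. Then $\Sigma(e,\one)=\sigma(e)\cap\TT$, and this set is contained in $\sigma(x)$ for every $x\in F_e$.
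\end{lemma}

\begin{proof}
Suppose that $\varphi\in\{e\}_{\prime}$ and $\varphi(\one)=\overline\lambda\in\TT$. Then $\lambda\varphi$ is a state which takes the value $\lambda$ at $e$ and at each $x\in F_e$. By Lemma~\ref{l multiplicative}, $\lambda$ belongs to $\sigma(e)$ and to $\sigma(x)$.

Conversely, let $\lambda\in\sigma(e)\cap\TT$. Since $2\lambda\one-(e+\lambda\one)$ is not invertible, $\|e+\lambda\one\|=2$. Thus there is a norm-one functional $\Phi$ on $\AAA^{**}$ with $\Phi(e)=\Phi(\lambda\one)=1$. From $\Phi=\Phi P_2(e)$ we get $\Phi(x)=1$ for all $x\in F_e$. By \eqref{eq compact} the restriction of $\Phi$ to $\AAA$ lies in $\{e\}_{\prime}$, whence $\lambda\in\Sigma(e,\one)$.
\end{proof}

The next lemma allows us to replace a compact tripotent with a single element of its face.

\begin{lemma}\label{l density}
Let $E$ be a JB$^*$-triple, $w\in S_E$, and $e\in E^{**}$ a non-zero compact tripotent. If $O\subseteq\CC$ is an open set containing $V(e,w)$, then
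$$\{x\in F_e:\varphi(w)\in O\hbox{ for all }\varphi\in\{x\}'\}$$
is norm dense in $F_e$.
\end{lemma}

\begin{proof}
By \eqref{eq compact}, the weak$^*$ compact sets $K_x=\{\varphi\in\{x\}':\varphi(w)\notin O\}$, $x\in F_e$, have empty intersection. So $K_{x_1}\cap\dots\cap K_{x_n}=\emptyset$ for some $x_1,\dots,x_n\in F_e$. This intersection equals $K_{x_0}$, where $x_0=\frac1n\sum_j x_j\in F_e$. For $x\in F_e$ and $0<t<1$ we likewise have $K_{(1-t)x+tx_0}=K_x\cap K_{x_0}=\emptyset$. Now let $t\to0$.
\end{proof}

We come to the only place where atomicity is used.

\begin{theorem}\label{t countable}
Let $E$ be a JB$^*$-triple, $w\in S_E$, and $e\in E^{**}$ a non-zero atomic compact tripotent. Then $\Sigma(e,w)$ is at most countable.
\end{theorem}

\begin{proof}
We first claim that, for $\varphi,\psi\in\{e\}_{\prime}$,
\begin{equation}\label{eq separation}
\varphi(w),\psi(w)\in\TT\hbox{ and }\varphi(w)\neq\psi(w)\quad\Longrightarrow\quad\|\varphi-\psi\|\geq\sqrt2.
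\end{equation}
Indeed, $\varphi$ and $\psi$ are states of $E_2^{**}(e)$ which take the values $\mu=\varphi(w)$ and $\nu=\psi(w)$ at the contraction $c=P_2(e)(w)$. By Lemma~\ref{l multiplicative} they take the values $\mu^n$ and $\nu^n$ at the $n$-th power of $c$ in that algebra. Some power of $\mu\overline\nu$ has non-positive real part, so $\|\varphi-\psi\|\geq\sup_n|\mu^n-\nu^n|\geq\sqrt2$.\smallskip

Suppose that the compact set $V(e,w)\cap\TT$ is uncountable. It then contains a non-empty perfect set $P$. By Zorn's lemma and compactness, there is a minimal weak$^*$ compact set $K\subseteq\{e\}_{\prime}$ with $\{\varphi(w):\varphi\in K\}=P$. Let $O$ be a non-empty relatively weak$^*$ open subset of $K$. The map $\varphi\mapsto\varphi(w)$ is not constant on $O$. Otherwise the image of $K\setminus O$ would be a compact subset of $P$ omitting at most one point, hence all of $P$, contrary to minimality. By \eqref{eq separation} there are $\varphi,\psi\in O$ and $a\in\B_E$ with $\re(\varphi-\psi)(a)>1$. Hence $O$ contains non-empty relatively weak$^*$ open sets $O'$ and $O''$ such that
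$$\inf_{\rho\in O'}\re\rho(a)-\sup_{\rho\in O''}\re\rho(a)\geq1.$$

Iterating this step and taking weak$^*$ closed convex hulls, we obtain non-empty weak$^*$ compact convex sets $C_s\subseteq\{e\}_{\prime}$, indexed by the finite words $s$ in $0$ and $1$, such that $C_{s0}\cup C_{s1}\subseteq C_s$ and $\dist(C_{s0},C_{s1})\geq1$. For each $n$ choose $\varphi_s^n\in C_s$ arbitrarily for the words of length at least $n$, and put $\varphi_s^n=\frac12(\varphi^n_{s0}+\varphi^n_{s1})$ recursively for the shorter ones. A cluster point $(\varphi_s)_s$ of these families in the compact space $\prod_sC_s$ satisfies
$$\varphi_s=\tfrac12(\varphi_{s0}+\varphi_{s1}),\qquad\|\varphi_{s0}-\varphi_{s1}\|\geq1\qquad\hbox{for every }s.$$
Thus the $\varphi_s$ form a bounded set which is not dentable. But $e$ is atomic and $\varphi_s=\varphi_sP_2(e)$, so this set lies in the predual of the atomic part of $E^{**}$. This contradicts the Radon--Nikod\'ym property of that space.
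\end{proof}

\section{Holomorphic half-planes whose boundary consists of complete tripotents}

The purpose of this section is to construct complete tripotents inside a given face, and to estimate their distance to a fixed one. Throughout, $w$ is a complete tripotent in a non-zero JB$^*$-triple $E$. We write $y=y_2+y_1$ for the decomposition of an element in $E=E_2(w)\oplus E_1(w)$. Inverses and inequalities refer to the JB$^*$-algebra $E_2(w)$. On the open set $\Omega=\{y\in E:y_2\hbox{ is invertible}\}$ we consider the holomorphic map
$$\Gamma:\Omega\to\Omega,\qquad\Gamma(y)=y_2^{-1}+2\{y_2^{-1},w,y_1\}.$$
The assignment $p\mapsto2\{p,w,\cdot\}|_{E_1(w)}$ is a unital Jordan homomorphism from $E_2(w)$ into the bounded operators on $E_1(w)$ (see \cite[\S21]{Up85}). It therefore preserves inverses, and consequently $\Gamma\circ\Gamma=\mathrm{id}_\Omega$. Since $P_2(w)$ is contractive,
\begin{equation}\label{eq in Omega}
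\|y-cw\|<|c|\hbox{ for some }c\in\CC\quad\Longrightarrow\quad y\in\Omega.
\end{equation}
We need the following theorem of Kaup and Upmeier.

\begin{theorem}\label{t KU}{\rm(\cite{KU77}; see also \cite[\S21]{Up85} and, in finite dimensions, \cite[\S10]{Loos})}
The Cayley transform
$$x\mapsto \big(2(w-x_2)^{-1}-w\big)+2\sqrt2\,\{(w-x_2)^{-1},w,x_1\}$$
is a bijection from the open unit ball of $E$ onto the Siegel domain
$$\{z\in E:\re_wz_2-\{z_1,z_1,w\}>0\}.$$
\end{theorem}

For $p\in E_2(w)$, $q\in E_1(w)$ and $c\in\CC\setminus\{0\}$ we set
$$N(q)=w+2\{q,q,w\}\geq w,\qquad D_c(p,q)=2\re_w(cp)-N(q).$$
The point of the next lemma is that the single map $\Gamma$ describes all the balls $cw+|c|\B_E$ at once, by a condition which is real affine in $c$ and in $p$ separately.

\begin{lemma}\label{l balls}
Let $c\in\CC\setminus\{0\}$, $p\in E_2(w)$ and $q\in E_1(w)$. If $D_c(p,q)\geq0$, then $p+q\in\Omega$. Whenever $p+q\in\Omega$, the element $y=\Gamma(p+q)$ has the following properties:
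\begin{enumerate}[$(a)$]
\item $\|y-cw\|<|c|$ if and only if $D_c(p,q)>0$;
\item $\|y-cw\|\leq|c|$ if and only if $D_c(p,q)\geq0$;
\item if $D_c(p,q)=0$, then $w-y/c$ is a complete tripotent.
\end{enumerate}
\end{lemma}

\begin{proof}
If $D_c(p,q)\geq0$, then $\re_w(cp)\geq\frac12w$. By \eqref{eq derivative}, $\|w-scp\|<1$ for small $s>0$, so $p$ is invertible. For the other statements we may assume that $c=1$, because $\Gamma(y/c)=cp+q$.\smallskip

$(a)$ The Cayley transform of $w-y$ is $z=(2p-w)-\sqrt2\,q$, and we have $\re_wz_2-\{z_1,z_1,w\}=D_1(p,q)$. As $\Gamma$ is injective, Theorem~\ref{t KU} applies in both directions.\smallskip

$(b)$ If $\|y-w\|\leq1$, apply $(a)$ to $(1-\eps)y+\eps w$. If $D_1(p,q)\geq0$, apply $(a)$ to $\Gamma(p+\eps w+q)$. In both cases let $\eps\downarrow0$.\smallskip

$(c)$ By $(b)$, $x=w-y$ lies in $\B_E$. We show that it is a complex extreme point. Let $d\in E$ satisfy $\|x+\zeta d\|\leq1$ for $|\zeta|\leq1$. For a small $r>0$ there is an absolutely convergent expansion
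$$\Gamma(y-\zeta d)=p(\zeta)+q(\zeta)=\sum_{n\geq0}\zeta^n(p_n+q_n)\qquad(|\zeta|\leq r),$$
with $p_n\in E_2(w)$, $q_n\in E_1(w)$, $p_0=p$ and $q_0=q$. By $(b)$, $D_1(p(\zeta),q(\zeta))\geq0$. The mean of this function over the circle $|\zeta|=r$ is
$$D_1(p,q)-2\sum_{n\geq1}r^{2n}\{q_n,q_n,w\}=-2\sum_{n\geq1}r^{2n}\{q_n,q_n,w\}\leq0.$$
It follows that $q_n=0$ for $n\geq1$, and that the function vanishes on the circle. Hence $2\re_wp(\zeta)=\sum_{n\geq0}(\zeta^np_n+\overline\zeta{}^{\,n}p_n^{*_w})$ is constant there, so that $p_n=0$ for $n\geq1$. The injectivity of $\Gamma$ gives $d=0$.
\end{proof}

\begin{remark}
For a subtriple of $B(H,K)$ one can check $(b)$, and with it the normalization of the constants, by hand. Write
$w=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ and
$y=\left(\begin{smallmatrix}p^{-1}&B\\C&0\end{smallmatrix}\right)$.
Then $CpB=0$, because $\{y_1,p^{*_w},y_1\}\in E_0(w)$, and $N(q)=1+pBB^*p^*+p^*C^*Cp$. Every vector has the form $v=(p\xi-pB\eta,\eta)$, and
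$$\|v\|^2-\|(w-y)v\|^2=\|\eta-B^*p^*\xi\|^2+\langle D_1(p,q)\xi,\xi\rangle.$$
\end{remark}

Let now $x\in S_E$ and $\lambda\in\TT$ satisfy $\lambda w-x\in\Omega$. Write $\Gamma(\lambda w-x)=p+q$ and $a=D_\lambda(p,q)$. By Lemma~\ref{l balls}$(b)$ we have $a\geq0$. For $\re\zeta\geq0$ put
\begin{equation}\label{eq pzeta}
p_\zeta=p+\tfrac12(\zeta-1)\overline\lambda\,a,\qquad\hbox{so that}\qquad D_\lambda(p_\zeta,q)=(\re\zeta)\,a\geq0.
\end{equation}
In particular $p_\zeta+q\in\Omega$, and we can define
\begin{equation}\label{eq ut}
u_t=\lambda w-\Gamma(p_{it}+q)\qquad(t\in\RR).
\end{equation}

\begin{proposition}\label{p Poisson}
Let $x\in S_E$ and $\lambda\in\TT$ satisfy $\lambda w-x\in\Omega$. Then $u_t\in\Cp(w)$, $\lambda w-u_t\in\Omega$ and $\{x\}'\subseteq\{u_t\}'$ for every $t\in\RR$, and
\begin{equation}\label{eq Poisson}
x=\frac1\pi\int_{\RR}u_t\,\frac{dt}{1+t^2}.
\end{equation}
\end{proposition}

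\begin{proof}
The map $f(\zeta)=\lambda w-\Gamma(p_\zeta+q)$ is continuous on the closed right half-plane, holomorphic in its interior, and $f(1)=x$. By \eqref{eq pzeta} and Lemma~\ref{l balls}, it takes values in $\B_E$ and each $u_t=f(it)$ is a complete tripotent. Clearly $\lambda w-u_t\in\Omega$. Identity \eqref{eq Poisson} is Poisson's formula for the bounded function $f$. If $\varphi\in\{x\}'$, then the continuous function $t\mapsto\varphi(u_t)$ is bounded by $1$ in modulus and has mean $1$, so it is identically $1$.

It remains to connect $u_t$ with $w$. Since $D_\lambda(p_{it},q)=0$, we have $\lambda p_{it}=\frac12N(q)+ib$ with $b$ self-adjoint in $E_2(w)$. By Lemma~\ref{l balls}$(c)$,
$$s\mapsto\lambda w-\Gamma\Big(\overline\lambda\big(\tfrac12N(sq)+isb\big)+sq\Big)\qquad(0\leq s\leq1)$$
is a path of complete tripotents from $-\lambda w$ to $u_t$. Finally, $\TT w\subseteq\Cp(w)$.
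\end{proof}

A suitable choice of $\lambda$ and $t$ gives the sharp estimate.

\begin{proposition}\label{p estimate}
Let $x\in S_E$, $0<\alpha<\pi$ and $\lambda=\exp(i\alpha)$.
\begin{enumerate}[$(a)$]
\item If $\|x-w\|<2\sin\frac\alpha2$, then $\re\varphi(w)\geq\cos\alpha$ for every $\varphi\in\{x\}'$.
\item If $\re\varphi(w)>\cos\alpha$ for every $\varphi\in\{x\}'$, then $\lambda w-x\in\Omega$, and one of the tripotents \eqref{eq ut} satisfies $\|u_t-w\|<2\sin\frac\alpha2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $y=\lambda w-x$. For real $s$ we have
$$\|y-(\lambda-s)w\|=\|x-sw\|.$$
We also note that $|\lambda-1|=2\sin\frac\alpha2$, and that $|\lambda-s|=1-s\cos\alpha+O(s^2)$ as $s\to0$.\smallskip

$(a)$ By \eqref{eq in Omega}, $y\in\Omega$; write $\Gamma(y)=p+q$. The function $s\mapsto D_{\lambda-s}(p,q)$ is affine, and by Lemma~\ref{l balls}$(b)$ it is positive at $s=0$ and at $s=1$. It is therefore positive on $[0,1]$. For $\varphi\in\{x\}'$ the same lemma now gives
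$$1-s\re\varphi(w)\leq\|x-sw\|\leq|\lambda-s|\qquad(0\leq s\leq1).$$
Comparing the derivatives at $s=0$ we get $\re\varphi(w)\geq\cos\alpha$.\smallskip

$(b)$ By \eqref{eq derivative}, the right derivative of $\|x-sw\|$ at $s=0$ is strictly smaller than $-\cos\alpha$. Fix $s>0$ with $\|x-sw\|<|\lambda-s|$. Then $y\in\Omega$ by \eqref{eq in Omega}. With $p$, $q$ and $a$ as in \eqref{eq pzeta}, Lemma~\ref{l balls}$(a)$ yields
$$a-2s\re_wp=D_{\lambda-s}(p,q)>0.$$
On the other hand, $D_\lambda(p_{it},q)=0$, and hence
$$D_{\lambda-1}(p_{it},q)=-2\re_wp_{it}=(\cos\alpha-t\sin\alpha)\,a-2\re_wp.$$
Choose $t$ with $\cos\alpha-t\sin\alpha=1/s$. Then $D_{\lambda-1}(p_{it},q)=\frac1s(a-2s\re_wp)>0$, and Lemma~\ref{l balls}$(a)$ gives $\|w-u_t\|=\|\Gamma(p_{it}+q)-(\lambda-1)w\|<|\lambda-1|$.
\end{proof}

\section{Domination by extreme points and a Russo--Dye theorem for faces in JB$^*$-triples}

We now combine the two preceding sections. Recall that $F_e\cap\Cp(w)$ is the set of those $u\in\Cp(w)$ for which $e\leq u$.

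\begin{theorem}\label{t triples}
Let $w$ be a complete tripotent in a JB$^*$-triple $E$, let $e\in E^{**}$ be a non-zero compact tripotent, and put $\theta=\theta(e,w)$.
\begin{enumerate}[$(a)$]
\item If $\lambda\in\TT\setminus\Sigma(e,w)$, then $F_e$ is the norm closed convex hull of those $u\in F_e\cap\Cp(w)$ for which $\lambda w-P_2(w)(u)$ is invertible in $E_2(w)$.
\item $\dist(w,F_e)=2\sin\frac\theta2$.
\item If $\Sigma(e,w)\neq\TT$, then $F_e\cap\Cp(w)\neq\emptyset$ and $\dist(w,F_e\cap\Cp(w))=2\sin\frac\theta2$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(a)$ By Lemma~\ref{l density}, the elements $x\in F_e$ such that $\varphi(w)\neq\overline\lambda$ for all $\varphi\in\{x\}'$ are dense in $F_e$. For such an $x$ we have $\{x\}'\cap\{\lambda w\}'=\emptyset$, so the Hahn--Banach theorem gives $\|x+\lambda w\|<2$. Thus $\lambda w-x\in\Omega$, by \eqref{eq in Omega} with $c=2\lambda$. The tripotents $u_t$ of Proposition~\ref{p Poisson} belong to $F_e$, because $\{e\}_{\prime}\subseteq\{x\}'\subseteq\{u_t\}'$. They have the required properties, and $x$ is in their closed convex hull by \eqref{eq Poisson}.\smallskip

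$(b)$ and $(c)$. Suppose that some $x\in F_e$ satisfies $\|x-w\|<2\sin\frac\theta2$. Choose $0<\alpha<\theta$ with $\|x-w\|<2\sin\frac\alpha2$. Since $\{e\}_{\prime}\subseteq\{x\}'$, Proposition~\ref{p estimate}$(a)$ gives $\cos\theta\geq\cos\alpha$, which is absurd. So $\dist(w,F_e)\geq2\sin\frac\theta2$.

If $\theta<\pi$, take any $\alpha\in(\theta,\pi)$. Lemma~\ref{l density}, applied to $O=\{\zeta:\re\zeta>\cos\alpha\}$, provides an element $x\in F_e$ satisfying the hypothesis of Proposition~\ref{p estimate}$(b)$. We obtain $u_t\in F_e\cap\Cp(w)$ with $\|u_t-w\|<2\sin\frac\alpha2$, and both formulas follow on letting $\alpha\downarrow\theta$. If $\theta=\pi$, it suffices to know that the sets in question are non-empty, which follows from \eqref{eq compact} and $(a)$.
\end{proof}

By Theorem~\ref{t countable}, the hypothesis on $\Sigma(e,w)$ is automatic in the atomic case.

\begin{corollary}\label{c atomic triples}
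Let $E$ be a JB$^*$-triple, and let $e\in E^{**}$ be a non-zero atomic compact tripotent, for example one of finite rank. Then for every extreme point $w$ of $\B_E$ there is $u\in\Cp(w)$ with $e\leq u$. Moreover,
$$F_e=\overline{\co}\big(F_e\cap\Cp(w)\big)\quad\hbox{and}\quad\dist\big(w,F_e\cap\Cp(w)\big)=2\sin\tfrac12\theta(e,w).$$
\end{corollary}

In particular, as soon as $\B_E$ has one extreme point, each of its maximal proper faces is the closed convex hull of its own extreme points. For tripotents subject to no hypothesis at all we have the following criterion. For unitaries in a JB$^*$-algebra, the implication $(a)\Rightarrow(c)$ is \cite[Theorem 3.4]{PS}.

\begin{corollary}\label{c arbitrary}
Let $E$ be a JB$^*$-triple, let $\Cp$ be a connected component of the set of its complete tripotents, and let $e$ be any non-zero tripotent in $E^{**}$. The following are equivalent:
\begin{enumerate}[$(a)$]
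\item $e\leq u$ for some $u\in\Cp$;
\item there are $x_0\in F_e$ and $w\in\Cp$ with $\|x_0-w\|<2$;
\item $F_e\neq\emptyset$ and $F_e=\overline{\co}(F_e\cap\Cp)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The implications $(c)\Rightarrow(a)\Rightarrow(b)$ are trivial. Assume $(b)$, and let $x\in F_e$. For $0<s<1$, the element $x_s=(1-s)x+sx_0\in F_e$ satisfies $\|x_s-w\|<2$, and so $-w-x_s\in\Omega$ by \eqref{eq in Omega}. Proposition~\ref{p Poisson} with $\lambda=-1$ shows that $x_s\in\overline{\co}(F_e\cap\Cp)$. Let $s\to0$.
\end{proof}

\section{Atomic compact tripotents in the bidual of a JB$^*$-algebra are dominated by exponentials}

In this section we take for $w$ the unit of a JB$^*$-algebra $\AAA$. For a tripotent $e\in\AAA^{**}$ we denote the set of admissible exponents by
$$H(e)=\{h\in\AAA_{sa}:e\leq\exp(ih)\}.$$
A unitary $u\in\AAA$ generates an associative JB$^*$-subalgebra, isomorphic to $C(\sigma(u))$. Hence it has a self-adjoint argument in that subalgebra whenever $\sigma(u)\neq\TT$.

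\begin{theorem}\label{t exponentials}
Let $\AAA$ be a unital JB$^*$-algebra, and let $e\in\AAA^{**}$ be a non-zero compact tripotent.
\begin{enumerate}[$(a)$]
\item Let $\alpha\in\RR$. There exists $h\in H(e)$ with $\sigma(h)\subseteq(\alpha-2\pi,\alpha)$ if and only if $\exp(i\alpha)\notin\sigma(e)$. In this case $F_e$ is the norm closed convex hull of the unitaries $\exp(ih)$ given by such elements $h$.
\item If $-1$ belongs to the closure of $\TT\setminus\sigma(e)$, then
$\inf\{\|h\|:h\in H(e)\}=\theta(e)$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(a)$ Put $\lambda=\exp(i\alpha)$. The unitaries $u$ with $\lambda\notin\sigma(u)$ are exactly the elements $\exp(ih)$ with $h\in\AAA_{sa}$ and $\sigma(h)\subseteq(\alpha-2\pi,\alpha)$. If one of them lies in $F_e$, then $\lambda\notin\sigma(e)$ by Lemma~\ref{l peripheral}. Conversely, if $\lambda\notin\sigma(e)$, then $\lambda\notin\Sigma(e,\one)$ by the same lemma. Since $\Cp(\one)$ consists of unitaries, Theorem~\ref{t triples}$(a)$ gives the remaining assertions.\smallskip

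$(b)$ Let $h\in H(e)$ with $\|h\|\leq\pi$. By Theorem~\ref{t triples}$(b)$,
$$2\sin\tfrac12\theta(e)\leq\|\one-\exp(ih)\|=2\sin\tfrac12\|h\|.$$
Thus $\|h\|\geq\theta(e)$ for all $h\in H(e)$.

If $\theta(e)<\alpha<\pi$, then $-1\notin\Sigma(e,\one)$, and Theorem~\ref{t triples}$(c)$ provides a unitary $u\in F_e$ with $\|\one-u\|<2\sin\frac\alpha2$. Its principal argument is an element of $H(e)$ of norm less than $\alpha$. This settles the case $\theta(e)<\pi$. If $\theta(e)=\pi$, the hypothesis gives numbers $\alpha$ arbitrarily close to $\pi$ with $\exp(i\alpha)\notin\sigma(e)$. By $(a)$ there is then $h\in H(e)$ with $\|h\|<\pi+|\alpha-\pi|$.
\end{proof}

We can now prove the announced extension of \cite[Theorems 5.4 and 5.5]{PS}.

\begin{theorem}\label{t main}
Let $\AAA$ be a unital JB$^*$-algebra, and let $e$ be a non-zero atomic compact tripotent in $\AAA^{**}$. Then there exists $h\in\AAA_{sa}$ with $e\leq\exp(ih)$. More precisely,
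$$F_e=\overline{\co}\{\exp(ih):h\in H(e)\}\quad\hbox{and}\quad\inf\{\|h\|:h\in H(e)\}=\theta(e)\leq\pi.$$
This applies to every non-zero tripotent of finite rank, and for such a tripotent the infimum is attained.
\end{theorem}

\begin{proof}
By Lemma~\ref{l peripheral} and Theorem~\ref{t countable}, the set $\sigma(e)\cap\TT$ is at most countable. Its complement is dense in $\TT$, so both formulas follow from Theorem~\ref{t exponentials}.\smallskip

Suppose that $e$ has finite rank. The socle of $\AAA^{**}$ is an algebraic ideal, the range tripotent of each of its elements has finite rank, and each of its finite subsets generates a finite dimensional subtriple. These facts can be checked in each Cartan factor: in types 1, 2 and 3 the socle consists of finite rank operators; a spin factor has rank two, and each of its conjugation invariant subspaces is a subtriple; and the exceptional factors are finite dimensional. It follows that the range projection $p$ of $e\circ e^*=\{e,e,\one\}$ has finite rank. Since $e\circ e^*$ is the sum of the squares of the real and imaginary parts of $e$, we have $e\in\AAA_2^{**}(p)$. In this Peirce space $a\circ b=\{a,p,b\}$ and $a^*=\{p,a,p\}$. So the subtriple $\BBB$ generated by $e$ and $p$ is a finite dimensional JB$^*$-subalgebra of $\AAA^{**}$ with unit $p$.

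As $\one-p\perp e$, we have $P_2(e)(\one)=P_2(e)(p)\in\BBB_2(e)$. By \eqref{eq angle spectral}, the angle $\theta(e,p)$ computed in $\BBB$ is equal to $\theta(e)$. We apply the first part of the proof to $\BBB$, where the infimum is attained by finite dimensionality. We get $k\in\BBB_{sa}$ with $\|k\|=\theta(e)$ and $e\leq v$, where $v$ is the exponential of $ik$ in $\BBB$. Write
$$k=\sum_{j=1}^nt_jp_j,\qquad v=\sum_{j=1}^n\exp(it_j)p_j,$$
where $p_1,\dots,p_n$ are mutually orthogonal minimal projections of $\AAA^{**}$ with sum $p$.

We lift $k$ as in the proof of \cite[Theorem 5.4]{PS}. By the transitivity theorem for JB-algebras \cite[Proposition 2.3]{Ham99}, there are mutually orthogonal positive norm-one elements $a_1,\dots,a_n\in\AAA$ with $a_j\in F_{p_j}$. The element $h=\sum_jt_ja_j\in\AAA_{sa}$ has norm $\max_j|t_j|=\theta(e)$. Each $a_j-p_j$ is orthogonal to all of $p_1,\dots,p_n$, so $h-k\in\AAA_0^{**}(p)$. Therefore $\exp(ih)\in v+\AAA_0^{**}(p)$, and $e\leq v\leq\exp(ih)$.
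\end{proof}

If $e$ is minimal, then $e^2=\{e,\one,e\}=\mu e$ for a scalar $\mu$, and $P_2(e)(\one)=\{e,e^2,e\}=\overline\mu e$. So \eqref{eq angle spectral} gives $\theta(e)=\arccos\re\mu$, as stated in the introduction.

\begin{remark}
The statements of Theorem~\ref{t main} on the existence and the norm of $h$ remain true for a non-unital JB$^*$-algebra $\AAA$, if $\exp(ih)$ and $\theta(e)$ are computed with the unit of $\AAA^{**}$. Indeed, let $\widetilde\AAA$ be the unitization and let $\chi$ be its character with kernel $\AAA$. Consider $\widetilde e=e\oplus1$ in $\widetilde\AAA^{**}=\AAA^{**}\oplus\CC$. By \eqref{eq compact}, the set $\{e\}_{\prime}$ is weak$^*$ compact in $\widetilde\AAA^*$, and hence so is $\{\widetilde e\,\}_{\prime}=\co(\{e\}_{\prime}\cup\{\chi\})$. Weak$^*$ closed faces of the dual ball are weak$^*$ semi-exposed \cite{FP10}, so $\widetilde e$ is compact. It is atomic, it has finite rank if $e$ does, and $\theta(\widetilde e\,)=\theta(e)$. Finally, $H(e)=H(\widetilde e\,)\cap\AAA$, and every $h\in H(\widetilde e\,)$ with $\|h\|<2\pi$ belongs to $\AAA$, because $\chi(h)\in2\pi\mathbb{Z}$.
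\end{remark}

\section{Sharpness of the hypotheses}

We close by examining what goes wrong outside the range of the previous results. If $\TT\not\subseteq\sigma(e)$, then Theorem~\ref{t exponentials}$(a)$ gives an element $x=\exp(ih)\in F_e$ whose exponent lies in the JB$^*$-algebra generated by $x$. Our last proposition shows that this characterizes the spectral condition.

\begin{proposition}\label{p obstruction}
Let $e$ be a compact tripotent in the bidual of a unital JB$^*$-algebra $\AAA$, and suppose that $\TT\subseteq\sigma(e)$. Let $x\in F_e$, and let $\BBB$ be the JB$^*$-subalgebra generated by $\one$ and $x$. Then no element of $\mathcal U^0(\BBB)$ dominates $e$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l peripheral}, for each $\lambda\in\TT$ there is $\varphi_\lambda\in\{e\}_{\prime}$ such that $\lambda\varphi_\lambda$ is a state. This state takes the value $\lambda$ on all of $F_e$, and it is multiplicative on $\BBB$ by Lemma~\ref{l multiplicative}. Thus $\Pi(b)(\lambda)=\lambda\varphi_\lambda(b)$ defines a contractive unital Jordan $^*$-homomorphism $\Pi:\BBB\to\ell_\infty(\TT)$ which sends every element of $\BBB\cap F_e$ to the identity function. In particular $\Pi(x)$ is continuous, and so $\Pi(\BBB)\subseteq C(\TT)$. The identity function has winding number one, whereas all elements of $\Pi(\mathcal U^0(\BBB))$ have winding number zero.
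\end{proof}

\begin{example}
\emph{Neither hypothesis of Theorem~\ref{t main} can be omitted.} Let $\AAA=C(\overline{\mathbb D})$, where $\overline{\mathbb D}$ is the closed unit disc, and let $e$ be the support tripotent of the coordinate function. Then $e$ is compact, and its component $e_a$ in the atomic part of $\AAA^{**}$ is atomic. For $\lambda\in\TT$, the functional $\overline\lambda\delta_\lambda$ lies in $\{e_a\}_{\prime}\subseteq\{e\}_{\prime}$. A unitary of $\AAA$ dominating $e$ or $e_a$ would therefore be a continuous retraction of the disc onto the circle.
\end{example}

\begin{example}
\emph{The condition $\TT\not\subseteq\sigma(e)$ does not suffice in Theorem~\ref{t exponentials}$(b)$.} Let $0<\beta<\pi$, $\AAA=C[-\beta,\beta]$ and $e(t)=-\exp(it)$. Then $\sigma(e)$ is a proper arc and $\theta(e)=\pi$. The elements of $H(e)$ are the functions $t+(2m+1)\pi$ with $m\in\mathbb Z$, and their least norm is $\pi+\beta$.
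\end{example}

\begin{example}
\emph{In infinite rank the infimum need not be attained.} Let $K=\NN\cup\{\infty\}$ be the one-point compactification of $\NN$, and let $\AAA=C(K,M_2(\CC))$. Every tripotent in $\AAA^{**}=\ell_\infty(K,M_2(\CC))$ is atomic. Fix $0<\theta<\pi$ and consider the unit vectors
$$\xi=(1,0),\qquad\eta_n=\big(\cos\theta+i\sin\theta\cos\tfrac1n,\ \sin\theta\sin\tfrac1n\big).$$
Since $\eta_n\to\exp(i\theta)\xi$, there are unitary matrices $v_n\to\exp(i\theta)I$ with $v_n\xi=\eta_n$. Define $x\in S_\AAA$ by $x_n=v_n\operatorname{diag}(1,1-\frac1n)$ and $x_\infty=\exp(i\theta)I$. The compact tripotent $e=u(x)$ is given by $e_n=\langle\cdot,\xi\rangle\eta_n$ and $e_\infty=\exp(i\theta)I$. As $\re\langle\eta_n,\xi\rangle=\cos\theta$ for all $n$, we have $\theta(e)=\theta$.

Suppose that $h\in H(e)$ and $\|h\|\leq\theta$. From $\exp(ih_\infty)=\exp(i\theta)I$ we get $h_\infty=\theta I$, so $0\leq h_n\leq\theta I$ for large $n$. Moreover $\exp(ih_n)\xi=\eta_n$, and hence $\langle\cos(h_n)\xi,\xi\rangle=\cos\theta$. The cosine is strictly decreasing on $[0,\theta]$, so $h_n\xi=\theta\xi$ for large $n$. Then $\eta_n=\exp(i\theta)\xi$, which is false.
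\end{example}

\end{document}
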